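\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\gs}{\gamma_*}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Almost nonnegative spectral Ricci curvature]{Fundamental groups under almost nonnegative spectral Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact Riemannian manifold $M^n$, $n\geq 3$, has virtually nilpotent fundamental group and first Betti number at most $n$ if
\[
\lambda_1(-\gamma\Delta+\Ric)\geq-\eps(n,\gamma)\,\mu_1 ,
\]
where $\mu_1$ is the first nonzero eigenvalue of the Laplacian and $0<\gamma<\frac{n-1}{n-2}$. The threshold $\frac{n-1}{n-2}$ is sharp. No other geometric bound is assumed, and the theorem extends to manifolds with nonconvex boundary. The corresponding statement with $\diam(M)^{-2}$ in place of $\mu_1$ is false for every $\gamma>0$ when $n\geq4$.
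\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a closed connected Riemannian manifold. M. Gromov and S. Gallot proved (see \cite{Gromov}) that $b_1(M)\leq n$ if the Ricci curvature is almost nonnegative, in the sense that
\begin{equation}\label{classical}
 \Ric\geq-\eps(n)\diam(M)^{-2}.
\end{equation}
Gromov conjectured that $\pi_1(M)$ is then virtually nilpotent. K. Fukaya and T. Yamaguchi \cite{FY} proved this for sectional curvature. The conjecture was settled through the work of J. Cheeger and T. Colding \cite{CC} and of V. Kapovitch and B. Wilking \cite{KW}, and by a different method by E. Breuillard, B. Green and T. Tao \cite{BGT}.

The pointwise bound in \eqref{classical} has been relaxed in several steps. Gallot \cite{Gallot} bounded $b_1$ in terms of an $L^p$ norm, $p>n/2$, of the negative part of the Ricci curvature. G. Carron \cite{Carron} obtained $b_1\leq n$ under a Kato condition, and Carron, I. Mondello and D. Tewodrose \cite{CMT} showed that a Kato constant below $\frac1{n-2}$ makes the manifold bi-Lipschitz to an RCD space. Each of these hypotheses implies a lower bound on the following quantity, which also makes sense when there is a boundary.

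\begin{definition}
Let $(M^n,g)$ be compact and connected, with possibly empty smooth boundary and outer unit normal $\nu$. Let $\rho(x)$ be the lowest eigenvalue of $\Ric_x$, and let $h(x)$ be the lowest eigenvalue of the second fundamental form of $\partial M$, so that $h\geq0$ means that $\partial M$ is convex. For $\gamma>0$ set
\begin{equation}
 \lambda_\gamma(M)=\inf_{\phi\neq0}\frac{\gamma\int_M|\nabla\phi|^2+\int_M\rho\,\phi^2+\int_{\partial M}h\,\phi^2}{\int_M\phi^2}.
\end{equation}
We write $\mu_1(M)$ for the first nonzero eigenvalue of $-\Delta$, with Neumann conditions if $\partial M\neq\emptyset$.
\end{definition}

For closed $M$, the number $\lambda_\gamma$ is the bottom of the spectrum of $-\gamma\Delta+\rho$, and the positive case is well understood. Put
\[
 \gs=\frac{n-1}{n-2}.
\]
V. Bour and Carron \cite{BC} proved a vanishing theorem for $b_1$ when $\lambda_{\gs}\geq0$. Carron and C. Rose \cite{CR} showed that $\lambda_\gamma>0$ forces $\pi_1(M)$ to be finite if $\gamma\leq\frac1{n-2}$. G. Antonelli and K. Xu \cite{AX1} extended this to the optimal range $\gamma\leq\gs$.

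Here we ask whether the theorems on almost nonnegative curvature survive when one knows only that $\lambda_\gamma$ is not too negative. The difficulty is that a bound on $\lambda_\gamma$, unlike an $L^p$ or Kato bound, gives no uniform pointwise control of the ground state. The answer depends on the scale against which $\lambda_\gamma$ is measured. It is positive if that scale is the spectral gap.

\begin{theorem}\label{main}
Given $n\geq3$ and $0<\gamma<\gs$, there is $\eps(n,\gamma)>0$ with the following property. Let $M^n$ be a compact connected Riemannian manifold, with or without boundary, such that
\begin{equation}\label{hyp}
 \lambda_\gamma(M)\geq-\eps(n,\gamma)\,\mu_1(M).
\end{equation}
Then $\pi_1(M)$ has normal subgroups $F\leq\Gamma_0$ such that:
\begin{enumerate}
 \item $F$ is finite;
 \item $\Gamma_0/F$ is nilpotent and has a nilpotent basis of length at most $n$;
 \item the index of $\Gamma_0$ is at most the largest order of a finite subgroup of $GL_n(\mathbb Z)$.
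\end{enumerate}
In particular, $\pi_1(M)$ is virtually nilpotent, and $M$ and all its connected finite covers have first Betti number at most $n$.
\end{theorem}

A nilpotent basis of length $\ell$ is a generating set $a_1,\dots,a_\ell$ such that $[a_i,a_j]\in\langle a_{j+1},\dots,a_\ell\rangle$ for $i<j$.

By the eigenvalue estimate of P. Li and S.-T. Yau \cite{LY}, condition \eqref{classical} with a small enough constant implies \eqref{hyp}. Thus Theorem \ref{main} contains Gromov's conjecture and the bound of Gromov and Gallot. If $\lambda_\gamma$ is measured against the diameter instead, nothing remains of either statement.

\begin{theorem}\label{flex}
Let $M^n$ be any closed connected manifold with $n\geq4$. For all $\gamma>0$ and $\eps>0$, it carries a metric with $\diam(M)\leq1$ and $\lambda_\gamma(M)\geq-\eps$.
\end{theorem}

\begin{remark}
The constant $\gs$ in Theorem \ref{main} cannot be increased. For $\gamma>\gs$, Antonelli and Xu \cite{AX2} proved that the class of closed $n$-manifolds admitting a metric with $\lambda_\gamma>0$ is closed under connected sums. It therefore contains $\mathbb{RP}^n\#\mathbb{RP}^n\#\mathbb{RP}^n$, whose fundamental group contains a nonabelian free group.

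We do not decide the endpoint $\gamma=\gs$, or the diameter version in dimension three. Under \eqref{classical}, the subgroup $F$ can be removed at the cost of a larger index depending on $n$ \cite{KW}. We do not prove this under \eqref{hyp}.
\end{remark}

The proof absorbs the curvature into an auxiliary function $u$. Such functions were used for gradient estimates by Q.S. Zhang and M. Zhu \cite{ZZ}, and in the presence of a boundary by X. Ramos Oliv\'e \cite{RO}. Ours solves a nonlinear problem and is close to $1$ only in $W^{1,2}$. Like Y. Shen and R. Ye \cite{SY}, we follow the geodesics of a conformal metric built from $u$. Along them we use the reparametrized comparison of W. Wylie and D. Yeroshkin \cite{WY}, with the weights that appear in \cite{AX1}.

The main step is to show that most of these geodesics never visit the set where $u$ is large or small. For this we prove a segment inequality, in the spirit of \cite{CC}, on unions of Brillouin zones \cite{VPRS}. Star-shaped subsets of covering spaces were used in a related way by E. Aubry \cite{Aubry}. The outcome is a polynomial bound for one ball of $\pi_1(M)$, and the group theory is then supplied by the following result. It is the sharp form, due to R. Tessera and M. Tointon, of \cite[Corollary 11.5]{BGT}.

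\begin{theorem}[Breuillard, Green, Tao \cite{BGT}; Tessera, Tointon \cite{TT}]\label{group}
For each $n$ there are $c(n)>0$ and $k_0(n)$ with the following property. Let $\Gamma$ be generated by a finite symmetric set $S$ containing the identity, and suppose that
\[
 |S^k|\leq c(n)\,k^{n+1}|S|
\]
for some integer $k\geq k_0(n)$. Then $\Gamma$ has normal subgroups $F\leq\Gamma_0$ satisfying (1)--(3) of Theorem \ref{main}.
\end{theorem}

\section{Proof of main theorem}

Condition \eqref{hyp} is scale invariant, so we assume that $\mu_1=1$. Let $m$ be the Riemannian measure divided by the volume of $M$. Then
\begin{equation}\label{poincare}
 \int_M(\phi-\bar\phi)^2\,dm\leq\int_M|\nabla\phi|^2\,dm,\qquad\text{where }\bar\phi=\int_M\phi\,dm .
\end{equation}
We write $C$ for constants depending only on $n$ and $\gamma$, and $C_n$ for constants depending only on $n$. We also put
\[
 q=\frac2{n-2}=2\gs-2\in(0,2].
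\]
The auxiliary function is provided by the next lemma, whose proof is postponed to Section \ref{auxsection}.

\begin{lemma}\label{aux}
Suppose that $\lambda_\gamma\geq-\eps$, where $\eps>0$ is small enough in terms of $n$ and $\gamma$. Then there are a smooth function $u>0$ on $M$ and a constant $\kappa\leq C\eps$ such that
\begin{equation}\label{super}
 \begin{cases}
  \gs\Delta u\leq\rho u+\kappa u^{q-1}&\text{in }M,\\
  \gs\partial_\nu u+hu>0&\text{on }\partial M.
 \end{cases}
\end{equation}
Moreover, either $\kappa<0$ or
\begin{equation}\label{close}
 \int_M\left(|\nabla u|^2+(u-1)^2\right)dm\leq C\eps .
\end{equation}
\end{lemma}

Define
\[
 \tilde g=u^{2\gs}g,\qquad \omega=u^q\,m .
\]
\emph{For the rest of this section, lengths, geodesics and the distance $d$ refer to $\tilde g$, while gradients, their norms, $\Delta$ and $\Ric$ refer to $g$.} The second fundamental form of $\partial M$ for $\tilde g$ is $u^{\gs}(\mathrm{II}+\gs u^{-1}\partial_\nu u\,g)$, which is positive by \eqref{super}. Hence shortest paths between interior points stay in the interior, and the usual properties of the cut locus hold.

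Let $\pi:\hat M\to M$ be a connected covering, to which we lift $u$, the metrics and the measures. Fix an interior point $\hat x\in\hat M$ and let $r=d(\hat x,\cdot)$. Let $U$ be the set of interior points other than $\hat x$ that are not in the cut locus of $\hat x$. It is open and has full measure. We reparametrize geodesics by the \emph{$\sigma$-length}
\[
 \sigma=\int u^{-2}\,dr,
\]
which does not depend on the orientation of the curve. Together with the initial direction $\theta$, this gives polar coordinates on $U$, in which we write $\omega=A(\sigma,\theta)\,d\sigma\,d\theta$. Note that
\begin{equation}\label{field}
 \partial_\sigma=u^{-q}\nabla r,\qquad |\partial_\sigma|=u^{2-\gs}.
\end{equation}

\begin{lemma}\label{comparison}
If $\kappa<0$, then $\pi_1(M)$ is finite. If $\kappa\geq0$, then on $U$
\begin{equation}\label{logA}
 \partial_\sigma\log A\leq\frac{n-1}\sigma+\sqrt{(n-1)\kappa}.
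\end{equation}
\end{lemma}

\begin{proof}
Let $f=\gs\log u$ and $\alpha=\frac2{n-1}$. Then $u^q=e^{\alpha f}$ and $u^{q-2}=e^{2(\alpha-1)f}$, so \eqref{super} reads
\begin{equation}\label{feq}
 \Delta f+\frac{n-2}{n-1}|\nabla f|^2-\rho\leq\kappa e^{2(\alpha-1)f}.
\end{equation}
On $U$ we have $|\nabla r|=e^f$. Let $N=e^{-f}\nabla r$ and $H=e^{-f}\Delta r$, and denote differentiation along $N$ by a prime. Since $\nabla^2r(N,\cdot)=e^f\,df$, the Cauchy--Schwarz inequality on $N^\perp$ gives
\[
 e^{-2f}|\nabla^2r|^2\geq2|\nabla f|^2-(f')^2+\frac{(H-f')^2}{n-1}.
\]
Bochner's formula for $r$, divided by $e^{2f}$, is
\[
 \Delta f+2|\nabla f|^2=e^{-2f}|\nabla^2r|^2+H'+Hf'+\Ric(N,N).
\]
Combining these two relations with \eqref{feq},
\[
 H'+(1-\alpha)Hf'+\frac{H^2}{n-1}\leq\Delta f+\frac{n-2}{n-1}(f')^2-\rho\leq\kappa e^{2(\alpha-1)f}.
\]
The function $Y=\partial_\sigma\log A$ is the divergence of $\partial_\sigma$ with respect to $\omega$. By \eqref{field}, $Y=u^{-q}\Delta r=e^{(1-\alpha)f}H$ and $\partial_\sigma=e^{(1-\alpha)f}N$. Therefore
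\begin{equation}\label{riccati}
 \partial_\sigma Y\leq\kappa-\frac{Y^2}{n-1}.
\end{equation}

Put $k=\sqrt{(n-1)|\kappa|}$. If $\kappa<0$, then $\partial_\sigma\arctan(Y/k)\leq-k/(n-1)$, so $\sigma$ is bounded on $U$. Since $u$ is bounded, so is $r$. Taking for $\hat M$ the universal cover, we see that it is compact.

If $\kappa\geq0$ and $Y>k$ at some point, then \eqref{riccati} shows that $Y>k$ on the preceding part of the geodesic. On that part $\partial_\sigma(Y-k)^{-1}\geq1/(n-1)$, which gives \eqref{logA}.
\end{proof}

Theorem \ref{main} is trivial if $\pi_1(M)$ is finite, so we assume from now on that $\kappa\geq0$ and that \eqref{close} holds. Let $L$ be a large number, to be fixed at the end in terms of $n$ and $\gamma$, and set
\[
 \eps=L^{-6},\qquad R=L^2 .
\]
The constants $C$ and $C_n$ will not depend on $L$. For large $L$ we have $\kappa R^2\leq1$, so \eqref{logA} gives, along each geodesic in $U$,
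\begin{equation}\label{jacobian}
 A(\sigma,\theta)\leq C_n\left(\frac{\sigma}{\sigma'}\right)^{n-1}A(\sigma',\theta)\qquad\text{if }0<\sigma'\leq\sigma\leq\sigma'+R .
\end{equation}

For a function $\psi$ on $M$ that is $1$-Lipschitz with respect to $d$, choose a median $\psi_0$ with respect to $m$ and define
\[
 G_\psi=\left\{\tfrac12<u<2\right\}\cap\left\{|\psi-\psi_0|<2L\right\}.
\]
On $G_\psi$ the measures $m$ and $\omega$ agree up to a factor $4$, and so do length and $\sigma$-length. The next lemma adapts the concentration argument of Gromov and V. Milman \cite{GM}.

\begin{lemma}\label{cutoff}
There is a Lipschitz function $\eta:M\to[0,1]$, vanishing outside $G_\psi$, such that
\[
 m(\{\eta<1\})\leq CL^{-2},\qquad\int_M|\nabla\eta|\,dm\leq CL^{-3}.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the piecewise linear function of $u$ that equals $1$ for $\frac34\leq u\leq\frac32$ and vanishes for $u\leq\frac12$ and for $u\geq2$. By \eqref{close},
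\[
 m(\{\chi<1\})+\int_M|\nabla\chi|^2\,dm\leq CL^{-6}.
\]
Where $\chi>0$ we have $|\nabla\psi|\leq u^{\gs}\leq4$. So the functions
\[
 \phi_\pm=\chi\min\{1,(\psi-\psi_0)_\pm/L\}
\]
satisfy $\int|\nabla\phi_\pm|^2dm\leq CL^{-2}$. Each vanishes on a set of measure at least $\frac12$, so $(\bar\phi_\pm)^2\leq\frac12\int\phi_\pm^2dm$. Then \eqref{poincare} gives $\int\phi_\pm^2dm\leq CL^{-2}$, and hence
\[
 m(\{|\psi-\psi_0|\geq L\})\leq CL^{-2}.
\]
Take $\eta=\chi\min\{1,(2-|\psi-\psi_0|/L)_+\}$. The first estimate is now clear, and
\[
 \int_M|\nabla\eta|\,dm\leq\int_M|\nabla\chi|\,dm+\frac4L\,m(\{|\psi-\psi_0|\geq L\})\leq CL^{-3}.\qedhere
\]
\end{proof}

We return to the covering $\hat M$ with base point $\hat x$. For $y\in M$, let $r_1(y)\leq r_2(y)\leq\cdots$ be the distances from $\hat x$ to the lifts of $y$. If the covering has at least $J$ sheets, define
\[
 E_J=\{\hat y\in U:\ r(\hat y)\leq r_J(\pi(\hat y))\}.
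\]
Up to a null set, this is the union of the first $J$ Brillouin zones of $\hat x$. The \emph{tail} of a point $\hat y\in U$ is the final arc of $\sigma$-length $\min\{\sigma(\hat y)/2,R\}$ of the shortest geodesic from $\hat x$ to $\hat y$. We use the same word for the projection of this arc to $M$.

\begin{lemma}\label{zones}
For any connected covering with at least $J$ sheets:
\begin{enumerate}
 \item the function $r_J$ is $1$-Lipschitz on $(M,d)$, and $E_J$ is star-shaped about $\hat x$;
 \item for almost every $y$, all lifts of $y$ lie in $U$ and have distinct distances from $\hat x$, so exactly $J$ of them lie in $E_J$;
 \item for every $1$-Lipschitz function $\psi$ on $(M,d)$, the set of $\hat y\in E_J$ whose tail is not contained in $G_\psi$ has $m$-measure at most $CJ/L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lifting a path from $y$ to $z$ gives a bijection between their fibers that moves each point by at most the length of the path. Hence $r_J$ is $1$-Lipschitz. If $\hat z$ precedes $\hat y\in E_J$ by a distance $\tau$ on the geodesic from $\hat x$, then
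\[
 r(\hat z)=r(\hat y)-\tau\leq r_J(\pi(\hat y))-\tau\leq r_J(\pi(\hat z)).
\]

(2) The complement of $U$ projects to a null set. Suppose that two lifts of $y$ lie in $U$, and that the corresponding local branches of $r$ have the same value and the same gradient at $y$. Then the two geodesics from $\hat x$ have the same projection, so they coincide, and the two lifts are equal. Thus distinct branches of $r$ agree only on a hypersurface.

(3) Let $\eta$ be given by Lemma \ref{cutoff}. By (2), the points of $E_J$ lying over $\{\eta<1\}$ have measure at most $CJL^{-2}$. Let $B$ be the set of the remaining points of $E_J$ whose tail leaves $G_\psi$. Along each of these tails $\eta$ takes both values $0$ and $1$.

Let $\Phi=|\partial_\sigma|\,|\nabla\eta|$, regarded as a function on $U$. By \eqref{field}, $\Phi\leq2|\nabla\eta|$ almost everywhere. On almost every geodesic from $\hat x$, it bounds $|\partial_\sigma\eta|$ almost everywhere. Since $m\leq4\omega$ on $B$,
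\[
 m(B)\leq4\int_0^R\int_{E_J\cap\{\sigma\geq2t\}}\Phi(\sigma-t,\theta)\,A(\sigma,\theta)\,d\sigma\,d\theta\,dt .
\]
In the inner integral, $A(\sigma,\theta)\leq C_nA(\sigma-t,\theta)$ by \eqref{jacobian}, and $(\sigma-t,\theta)\in E_J$ by (1). Using (2) and Lemma \ref{cutoff},
\[
 m(B)\leq CR\int_{E_J}\Phi\,d\omega\leq CRJ\int_M|\nabla\eta|\,dm\leq CJ/L.\qedhere
\]
\end{proof}

The \emph{halves} of a geodesic will always be taken with respect to $\sigma$-length. The following observation is used repeatedly.
\begin{quote}
$(*)$\quad If a tail lies in some $G_\psi$ and has length less than $R/4$, then it is the whole second half of its geodesic.
\end{quote}
Indeed, its $\sigma$-length is then less than $R$. Reversing a geodesic exchanges its halves, so Lemma \ref{zones} can be applied from both ends.

\begin{proof}[Proof of Theorem \ref{main}]
Put $D=10L$. We prove three claims, each valid for $L$ large.

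\vskip 1em
{\bf Claim 1:} There is an interior point $x_0$ such that the set $G:=G_{d(x_0,\cdot)}$ is contained in the open ball $B(x_0,D)$.
\vskip 1em

Apply Lemma \ref{zones} with $\hat M=M$, $J=1$, an arbitrary interior base point $x$, and $\psi=r=d(x,\cdot)$. For all $y$ outside a set of measure $C/L$, the tail of $y$ lies in $G_r$. Then $r$ varies by less than $4L$ along it, so its length is less than $4L$. By $(*)$ it is the second half of the geodesic from $x$ to $y$.

By Fubini's theorem and symmetry, both halves are shorter than $4L$ for all pairs $(x,y)$ outside a set of measure $C/L$. So there is $x_0$ with $m(B(x_0,8L))>\frac12$. Every median of $d(x_0,\cdot)$ is then at most $8L$, which proves the claim.

\vskip 1em
By Lemma \ref{cutoff}, $m(G)\geq1-CL^{-2}$. For each $x\in G$ fix a shortest path $p_x$ from $x_0$ to $x$; its length is less than $D$. Let $\Gamma=\pi_1(M,x_0)$, and let $S(t)\subset\Gamma$ be the finite set of classes represented by loops of length at most $t$.

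\vskip 1em
{\bf Claim 2:} The set $S(5D)$ generates $\Gamma$.
\vskip 1em

Suppose that it generates a proper subgroup $\Gamma'$. Let $(\hat M,\hat x_0)$ be the corresponding covering, which has at least two sheets. For $x\in G$, let $\hat x$ be the endpoint of the lift of $p_x$ starting at $\hat x_0$.

Call a path $c$ from $x\in G$ to $y\in G$ \emph{essential} if the class of $p_x\cdot c\cdot p_y^{-1}$ is not in $\Gamma'$. Equivalently, the lift of $c$ starting at $\hat x$ does not end at $\hat y$. Essential paths are longer than $3D$, and the reverse of an essential path is essential.

Take $\hat x$ as the base point, where $x\in G$ is an interior point. Since $d(\hat x,\hat y)<2D$ for $y\in G$, we have
\begin{equation}\label{gap}
 r_1<2D<3D<r_2\qquad\text{on }G,
\end{equation}
and $r_2(y)$ is the length of a shortest essential path $c_{xy}$ from $x$ to $y$. By Lemma \ref{zones}(2), for almost every pair $(x,y)$ this path is unique, and its reverse is $c_{yx}$.

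Apply Lemma \ref{zones}(3) with $J=2$ to the two functions $d(x_0,\cdot)$ and $r_2$. For all $y\in G$ outside a set of measure $C/L$, the tail of $c_{xy}$ lies in $G\cap G_{r_2}$. Its lift lies in $E_2$, so at each of its points $r$ equals $r_1\circ\pi$ or $r_2\circ\pi$. At the endpoint it equals $r_2\circ\pi$. By \eqref{gap} and continuity, $r=r_2\circ\pi$ along the whole tail.

The tail is therefore shorter than $4L$, and by $(*)$ it is the second half of $c_{xy}$. As in Claim 1, there is a pair for which both halves of $c_{xy}$ are shorter than $4L$. This contradicts $8L<3D$.

\vskip 1em
{\bf Claim 3:} If $4D\leq s\leq t\leq R/8$, then $|S(t)|\leq C_n(t/s)^n|S(s)|$.
\vskip 1em

We work on the universal cover, with $J=|S(t)|$. For $x,y\in G$, the number of homotopy classes of paths from $x$ to $y$ containing a path of length at most $\ell$ lies between $|S(\ell-2D)|$ and $|S(\ell+2D)|$. In particular, the shortest geodesics in the $J$ shortest classes have length at most
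\[
 t+2D\leq\tfrac32t<\tfrac14R .
\]
For almost every $(x,y)$ these $J$ geodesics are uniquely determined, and their reverses are the corresponding $J$ geodesics from $y$ to $x$.

Consider the triples formed by a pair $(x,y)\in G\times G$ and one of these geodesics. With $m\otimes m$ times counting measure, they have total measure $Jm(G)^2$. By Lemma \ref{zones}(3) and $(*)$, those whose second half leaves $G$ have measure at most $CJ/L$. By symmetry the same holds for the first half. Hence there are $x\in G$, a lift $\hat x$, and a set $E'\subset E_J$ with $m(E')\geq J/2$, such that the entire geodesic from $\hat x$ to each point of $E'$ projects into $G$.

On $E'$ we have $\sigma\leq4r\leq6t\leq R$. Let $\tau=s/(48t)$, and let $E''$ be the image of $E'$ under the injective map $(\sigma,\theta)\mapsto(\tau\sigma,\theta)$. By \eqref{jacobian},
\[
 \omega(E'')=\int_{E'}\tau A(\tau\sigma,\theta)\,d\sigma\,d\theta\geq C_n^{-1}\tau^n\omega(E').
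\]
Both $E'$ and $E''$ project into $G$, so $m(E'')\geq C_n^{-1}(s/t)^nJ$.

On the other hand, $r\leq4\tau\cdot6t=s/2$ on $E''$. So each point of $G$ has at most $|S(s/2+2D)|\leq|S(s)|$ lifts in $E''$. Thus $m(E'')\leq|S(s)|$, and the claim follows.

\vskip 1em
Now let $S=S(5D)$. It is symmetric, contains the identity, and generates $\Gamma$ by Claim 2. With $C_n$ as in Claim 3 and $c(n)$, $k_0(n)$ as in Theorem \ref{group}, fix an integer $k\geq k_0(n)$ such that $C_n\leq c(n)k$. Then fix $L\geq400k$ large enough for everything above. This determines $\eps(n,\gamma)=L^{-6}$. Since $5Dk\leq R/8$, Claim 3 gives
\[
 |S^k|\leq|S(5Dk)|\leq C_nk^n|S|\leq c(n)k^{n+1}|S|,
\]
and Theorem \ref{group} yields (1)--(3).

The centralizer of $F$ in $\Gamma_0$ is nilpotent and has finite index in $\Gamma$, so $\Gamma$ is virtually nilpotent. Its Hirsch length is at most $n$. This bounds the first Betti number of every subgroup of finite index.
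\end{proof}

\section{Proof of Lemma \ref{aux}}\label{auxsection}

Let $m_\partial$ be the area measure of $\partial M$ divided by the volume of $M$. For smooth functions $V<\rho$ on $M$ and $\beta<h$ on $\partial M$, and for $a>0$, set
\[
 Q_a(\phi)=a\int_M|\nabla\phi|^2\,dm+\int_MV\phi^2\,dm+\int_{\partial M}\beta\phi^2\,dm_\partial .
\]
By the trace inequality, the lowest eigenvalue of such a form depends continuously on $V$ and $\beta$ in the uniform norm. So we can choose them in such a way that $Q_\gamma(\phi)\geq-2\eps\int\phi^2dm$ for all $\phi$. With $\delta=\gs-\gamma>0$, this gives
\begin{equation}\label{slack}
 Q_{\gs}(\phi)\geq\delta\int_M|\nabla\phi|^2\,dm-2\eps\int_M\phi^2\,dm .
\end{equation}

\vskip 1em
\emph{Case 1: the lowest eigenvalue of $Q_{\gs}$ is positive.}
\vskip 1em

Let $u>0$ be a first eigenfunction. Then $\gs\Delta u<\rho u$ on $M$ and $\gs\partial_\nu u+\beta u=0$ on $\partial M$. By compactness, \eqref{super} holds with some $\kappa<0$.

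\vskip 1em
\emph{Case 2: the lowest eigenvalue of $Q_{\gs}$ is nonpositive.}
\vskip 1em

Let $P(t)=t^2/(1+t^2)$. We minimize $Q_{\gs}$ over
\[
 \mathcal C=\left\{\phi\in W^{1,2}(M):\ \int_MP(\phi)\,dm=\tfrac12\right\}.
\]
A multiple of the positive first eigenfunction belongs to $\mathcal C$, so the infimum is nonpositive. Replacing $\phi$ by $|\phi|$, it suffices to consider $\phi\geq0$.

For such a $\phi\in\mathcal C$, write $I(\phi)=\int|\nabla\phi|^2dm$. Since $P>\frac45$ on $(2,\infty)$, we have $m(\{\phi\leq2\})\geq\frac38$. By \eqref{poincare}, it follows that $\bar\phi\leq2+2\sqrt{I(\phi)}$, and hence that $\int\phi^2dm\leq8+9I(\phi)$. If $36\eps\leq\delta$, then \eqref{slack} gives
\[
 Q_{\gs}(\phi)\geq\frac\delta2\,I(\phi)-16\eps .
\]
Nonnegative minimizing sequences are therefore bounded in $W^{1,2}$. By compactness of the embedding into $L^2(M)$ and of the trace map, there is a minimizer $u\geq0$, and it satisfies
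\begin{equation}\label{energy}
 -16\eps\leq Q_{\gs}(u)\leq0,\qquad I(u)\leq32\eps/\delta .
\end{equation}
As $P$ is $1$-Lipschitz and $P(1)=\frac12$, we get $|P(\bar u)-P(1)|\leq\sqrt{I(u)}$. The function $P$ is increasing on $[0,\infty)$ with $P'(1)>0$, so $|\bar u-1|\leq C\sqrt\eps$ for small $\eps$. Together with \eqref{poincare}, this proves \eqref{close}.

The Euler--Lagrange equation of $u$ is
\begin{equation}\label{EL}
 \begin{cases}
  \gs\Delta u=Vu+\kappa\,\dfrac{u}{(1+u^2)^2}&\text{in }M,\\[2mm]
  \gs\partial_\nu u+\beta u=0&\text{on }\partial M,
 \end{cases}
\end{equation}
for some constant $\kappa$. By elliptic regularity $u$ is smooth up to the boundary. By the strong maximum principle and Hopf's lemma it is positive. Testing \eqref{EL} with $u$,
\[
 \kappa\int_M\frac{u^2}{(1+u^2)^2}\,dm=-Q_{\gs}(u).
\]
For small $\eps$ the integral is at least $\frac18$, by \eqref{close}. So \eqref{energy} gives $0\leq\kappa\leq128\eps$.

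Finally, since $-4\leq q-2\leq0$,
\[
 (1+u^2)^{-2}\leq\min\{1,u^{-4}\}\leq u^{q-2}.
\]
As $V<\rho$ and $\beta<h$, \eqref{EL} implies \eqref{super}. \qed

\section{Proof of Theorem \ref{flex}}

We shorten a long curve at a small cost in $\lambda_\gamma$. For scalar curvature, constructions of this kind were found by M.-C. Lee, A. Naber and R. Neumayer \cite{LNN} and by D. Kazaras and Xu \cite{KX}. In our setting a conformal change is enough, because of Hardy's inequality.

Take any metric $g_0$ on $M$, scaled so that $\rho_{g_0}\geq-\eps/2$. Choose a smooth embedded closed curve $c$ that passes within distance $\frac14$ of every point. Let $\zeta:M\to[0,1]$ equal the $g_0$-distance to $c$ near $c$, and be smooth and positive off $c$. Then $\zeta^2$ is smooth.

Below, derivatives and integrals refer to $g_0$ unless marked otherwise, and $K$ denotes constants depending only on $g_0$, $\zeta$, $\gamma$ and $\eps$. The curve has codimension $n-1\geq3$. Hardy's inequality in its normal discs and a cutoff therefore give
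\begin{equation}\label{hardy}
 \int_M\frac{\psi^2}{\zeta^2}\leq K\int_M\left(|\nabla\psi|^2+\psi^2\right)\qquad\text{for all }\psi\in C^\infty(M).
\end{equation}

For $a,b\in(0,1)$, define
\[
 w=\frac a2\log\frac{\zeta^2+b^2}2\leq0,\qquad g=e^{2w}g_0\leq g_0 .
\]
Since $|\nabla(\zeta^2)|\leq K\zeta$ and $|\nabla^2(\zeta^2)|\leq K$, we have, uniformly in $b$,
\[
 |w|+|\nabla w|^2+|\nabla^2w|\leq Ka\,\zeta^{-2}.
\]
The formula for the Ricci tensor under a conformal change, and the inequality $e^{2w}\geq1-2|w|$, then yield
\[
 e^{2w}(\rho_g+\eps)\geq\frac\eps2-Ka\,\zeta^{-2}.
\]
Given a smooth function $\phi$, put $\psi=e^{(n-2)w/2}\phi$. Then
\begin{align*}
 \int_M\left(\gamma|\nabla\phi|_g^2+(\rho_g+\eps)\phi^2\right)dv_g
 &=\int_M\left(\gamma\left|\nabla\psi-\tfrac{n-2}2\psi\nabla w\right|^2+e^{2w}(\rho_g+\eps)\psi^2\right)\\
 &\geq\int_M\left(\frac\gamma2|\nabla\psi|^2+\frac\eps2\psi^2-Ka\frac{\psi^2}{\zeta^2}\right).
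\end{align*}
By \eqref{hardy}, we can fix $a$ so small that the right side is nonnegative for every $\psi$ and every $b$. Thus $\lambda_\gamma(M,g)\geq-\eps$.

The $g$-length of $c$ is $(b^2/2)^{a/2}$ times its $g_0$-length, so it is less than $\frac12$ for small $b$. Since $g\leq g_0$, every point still lies within distance $\frac14$ of $c$. Hence $\diam(M,g)\leq1$. \qed

\end{document}
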